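\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Rist}{Rist}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}

\title{Maximal subgroups of spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spinal group is generated by a finite $p$-group of rooted automorphisms of a rooted tree together with a group of directed automorphisms. For branch spinal groups whose proper quotients are finite $p$-groups, we give a necessary and sufficient condition, in terms of the defining data, for the existence of a maximal subgroup of infinite index. The criterion confirms the conjecture that the torsion \v{S}uni\'c groups have no such subgroups, and it reveals spinal groups that do have them on the $p$-adic tree for every odd prime~$p$. We also prove that a finitely generated branch group which is generated by bounded automata, and acts on each level as a $p$-group, has only countably many maximal subgroups.
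\end{abstract}

\maketitle

\section{Introduction}

Since the work of Grigorchuk~\cite{Grigorchuk} and of Gupta and Sidki~\cite{Gupta}, groups acting on rooted trees have provided answers to many questions about finitely generated groups. Most of the classical examples are branch groups, and most come from a single construction, which combines rooted automorphisms with directed ones. The groups obtained in this way are called spinal groups~\cite{BS,BGS}.

Let $\MF$ be the class of groups in which every maximal subgroup has finite index. By a theorem of Margulis and Soifer~\cite{MS}, a finitely generated linear group lies in $\MF$ precisely when it is virtually soluble. No comparable description is known for branch groups, and the question has been studied one family at a time. Pervova~\cite{Pervova1,Pervova2} showed that the torsion Grigorchuk groups and the torsion GGS-groups lie in~$\MF$. This was extended to torsion groups with several directed generators in~\cite{AKT,KT}, and to the non-torsion GGS-groups by Francoeur and Thillaisundaram~\cite{FT}. Garciarena and Petschick~\cite{GP} found a sufficient condition that applies to certain constant spinal groups.

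In the other direction, Bondarenko~\cite{Bondarenko} constructed the first finitely generated branch group outside~$\MF$. Francoeur and Garrido~\cite{FG} proved that the non-torsion \v{S}uni\'c groups on the binary tree, other than the infinite dihedral group, lie outside~$\MF$ and have countably many maximal subgroups. Further examples appear in~\cite{GP,RT}. The torsion \v{S}uni\'c groups have been conjectured to lie in~$\MF$; see~\cite[Sec.~1]{GP}.

Here we give a criterion for spinal groups that is both necessary and sufficient. Fix a prime~$p$. The data for a spinal group consist of non-trivial finite $p$-groups $A_0,A_1,\ldots$, a finitely generated group~$D$, and homomorphisms
\[
\omega_{n,x}\colon D\to A_{n+1}\qquad (n\ge 0,\ x\in A_n\setminus\{1\}),
\]
subject to two conditions:
\begin{itemize}
\item[(S1)] for each $n$, the images of the maps $\omega_{n,x}$ generate $A_{n+1}$;
\item[(S2)] if $d\in D$ satisfies $\omega_{n,x}(d)=1$ for all large $n$ and all $x$, then $d=1$.
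\end{itemize}
Let $T$ be the tree of words $x_0x_1\cdots x_{m-1}$ with $x_i\in A_i$. The group $A_0$ acts on $T$ by multiplying the first letter on the right. An element $d\in D$ acts as follows: if $x_n$ is the first non-trivial letter of a word, then $x_{n+1}$ is replaced by $x_{n+1}\omega_{n,x_n}(d)$. The \emph{spinal group} $G\le\Aut T$ is generated by $A_0$ and the \emph{directed group}~$D$. It is \emph{constant} if the data do not depend on~$n$. The Grigorchuk, \v{S}uni\'c, GGS and multi-GGS groups are all of this form.

We call $G$ \emph{exceptional} if there are an element $b\in D$, subgroups $D_1,\ldots,D_r$ that generate~$D$, and, for all large~$n$, distinct non-trivial elements $a_{n,1},\ldots,a_{n,r}\in A_n$ such that, for each~$j$,
\begin{itemize}
\item[(E1)] $\omega_{n,x}(D_j)=1$ whenever $x\ne a_{n,j}$;
\item[(E2)] $a_{n+1,j}=\omega_{n,a_{n,j}^{-1}}(b_n)$, where $b_n=b^{(-1)^n}$.
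\end{itemize}

\begin{theorem}\label{thm:main}
Let $G$ be a branch spinal group, or more generally a weakly branch spinal group whose proper quotients lie in~$\MF$. Consider the following conditions, the first of which is automatic when $D$ is finite:
\begin{itemize}
\item[(i)] every maximal subgroup of $D$ is normal and of index~$p$;
\item[(ii)] $G$ is not exceptional.
\end{itemize}
If both hold, then every maximal subgroup of $G$ has finite index. Conversely, if one of them fails and all proper quotients of $G$ are finite $p$-groups, then $G$ has a maximal subgroup of infinite index.
\end{theorem}

Being exceptional is a severe restriction, and it is usually easy to rule out.

\begin{corollary}\label{cor:main}
Let $G$ be as in Theorem~\ref{thm:main}, with $D$ finite. Then $G\in\MF$ in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is constant, and either $p$ is odd or $G$ is torsion;
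\item[(b)] every $A_n$ has order $p$, and $G$ is torsion;
\item[(c)] for infinitely many $n$, the set of all $x$ with $\omega_{n,x}(D)\ne1$ is not closed under inversion.
\end{itemize}
In particular, a \v{S}uni\'c group other than the infinite dihedral group has a maximal subgroup of infinite index if and only if $p=2$ and the group is not torsion.
\end{corollary}

For $r=1$ the elements $a_{n,1}$ must be involutions, and we recover the dihedral phenomenon of~\cite{FG}. The case $r\ge2$ appears to be new, and it occurs for odd primes. Let $a$ be the rooted $p$-cycle on the $p$-adic tree, with $p$ odd, and define
\begin{equation}\label{eq:example}
c_1=(a,1,\ldots,1,c_1^{-1}),\qquad c_2=(1,\ldots,1,a,c_2^{-1}).
\end{equation}
Then $\langle a,c_1,c_2\rangle$ is a just infinite branch group with a maximal subgroup of infinite index; see Proposition~\ref{pro:example}. If the two inverses are removed, one obtains a multi-GGS group, which lies in~$\MF$.

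Theorem~\ref{thm:main} relies on each $A_n$ being a $p$-group that acts regularly, and on there being a single directed path. We do not have a criterion for arbitrary groups generated by bounded automata. However, the countability result of~\cite{FG} does extend to that setting; compare~\cite{Petschick} for branch groups with many maximal subgroups.

\begin{theorem}\label{thm:countable}
Let $G$ be a group generated by finitely many bounded automata, acting on each level of the tree as a $p$-group. Suppose that $G$ is branch, or more generally that it is weakly branch and its proper quotients lie in~$\MF$. Then $G$ has only countably many maximal subgroups.
\end{theorem}

As in Pervova's work, and in the form developed by Francoeur~\cite{Francoeur}, we study the projections of a dense subgroup to deep vertices. Earlier proofs do this by shortening individual elements. We instead follow a finite graph that carries the whole subgroup, in the manner of Stallings~\cite{Stallings}. The main observation is that the cycle space of this graph can only grow from one level to the next. This leads to an explicit list of the possible projections, given in Theorem~\ref{thm:list}.

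\smallskip
\noindent\textit{Organisation.} Section~2 collects the background, and Section~3 gives the properties of spinal groups that we need. In Section~4 we reduce the first half of Theorem~\ref{thm:main} to Theorem~\ref{thm:list}, which is proved in Sections~5 and~6. The converse is proved in Section~7, and Theorem~\ref{thm:countable} in Section~8.

\smallskip
\noindent\textit{Notation.} All actions are on the right. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\section{Preliminaries}

For more on the material in this section, see~\cite{BGS,NewHorizons}.

\subsection{Groups acting on rooted trees}
Let $T$ be a spherically homogeneous rooted tree. The \emph{section} $g|_v$ of $g\in\Aut T$ at a vertex $v$ is defined by $(vw)^g=v^gw^{g|_v}$, so that $(gh)|_v=g|_v\,h|_{v^g}$. The \emph{projection} of a subgroup $H$ at $v$ is
\[
H_v=\{h|_v\mid h\in H,\ v^h=v\}.
\]
Note that the projection of $H^g$ at $v^g$ is the conjugate of $H_v$ by $g|_v$.

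Let $G\le\Aut T$ be \emph{spherically transitive}, that is, transitive on each level. The subgroup $\rist_G(v)$ consists of the elements that fix every vertex outside the subtree at~$v$, and $\Rist_G(n)$ is the product of these subgroups over the $n$th level. The group $G$ is \emph{weakly branch} if each $\Rist_G(n)$ is non-trivial, in which case each $\rist_G(v)$ is infinite. It is \emph{branch} if each $\Rist_G(n)$ has finite index.

Every non-trivial normal subgroup of $G$ contains $\Rist_G(n)'$ for some~$n$; see \cite[Proof of Thm.~4]{NewHorizons}. Hence the proper quotients of a finitely generated branch group are virtually abelian, and lie in~$\MF$.

\subsection{Dense subgroups}
For a group $G$ we write $\Phi(G)=G'G^p$ and $\overline G=G/\Phi(G)$, and we regard $\overline G$ as a vector space over~$\F_p$. A subgroup $H$ is \emph{$p$-dense} if $H\Phi(G)=G$. Such a subgroup maps onto every quotient of $G$ that is a finite $p$-group.

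A maximal subgroup is either $p$-dense or normal of index~$p$. Thus condition (i) of Theorem~\ref{thm:main} says that $D$ has no proper $p$-dense subgroup. If $G$ is finitely generated, then every $p$-dense subgroup contains a finitely generated $p$-dense subgroup.

\section{The spinal groups}

We fix spinal data as in the introduction, and put $\Gamma_n=A_n*D$. The rules
\[
x^a=xa,\quad a|_x=1,\qquad x^d=x,\quad d|_1=d,\quad d|_x=\omega_{n,x}(d)\ \ (x\ne1),
\]
for $a,x\in A_n$ and $d\in D$, define a homomorphism $\Gamma_n\to\Gamma_{n+1}\wr A_n$. By iteration, $\Gamma_n$ acts on the tree of words $x_nx_{n+1}\cdots$, and its elements have sections in $\Gamma_{n+m}$ at the vertices of level~$m$. We define projections of subgroups of $\Gamma_n$ using these sections.

Let $G_n$ be the group of tree automorphisms induced by~$\Gamma_n$, so that $G_0=G$. By (S1), the projection of $\Gamma_n$ at a vertex of level $m$ is $\Gamma_{n+m}$. In particular $G$ is spherically transitive, and $G_v=G_m$ for $v$ of level~$m$.

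\subsection{Length function}
The \emph{length} of $g\in\Gamma_n$ is the number of letters from $D$ in its reduced form. The following contraction argument is standard.

\begin{lemma}\label{lem:kernel}
Let $g$ lie in the kernel of $\Gamma_n\to G_n$. Then, for all large $m$, the sections of $g$ at level $m$ are trivial in $\Gamma_{n+m}$. Moreover $g\in\Phi(\Gamma_n)$.
\end{lemma}

\begin{proof}
Consecutive letters from $D$ in a reduced word are separated by a non-trivial element of $A_n$, which moves the letter~$1$. Hence a first-level section of an element of length $k$ has length at most $(k+1)/2$. The first-level sections of an element of length at most $1$ lie in $A_{n+1}\cup D$. So for large $m$ all sections of $g$ at level $m$ lie in $A_{n+m}\cup D$. They act trivially, and are therefore trivial by~(S2).

We have $\overline{\Gamma_n}=\overline{A_n}\oplus\overline D$. The image of $g$ in $A_n$ is trivial. Its image in $\overline D$ is the sum of the images of its sections at level~$m$, and so is also trivial.
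\end{proof}

\subsection{Projections of dense subgroups}
For $g=a_0d_1a_1\cdots d_ka_k\in\Gamma_n$, define $f_g\colon A_n\to\overline D$ by letting $f_g(x)$ be the sum of the images $\overline{d_i}$ over all $i$ with $a_0\cdots a_{i-1}=x$.

\begin{lemma}\label{lem:dense}
Let $H\le\Gamma_n$ be $p$-dense. Then $H$ is transitive on the first level, and every function $A_n\to\overline D$ equals $f_g$ for some $g\in H$ fixing the first level. The projection of $H$ at the letter $1$ is $p$-dense in $\Gamma_{n+1}$.
\end{lemma}

\begin{proof}
The map $g\mapsto(f_g,a_0\cdots a_k)$ is a homomorphism from $\Gamma_n$ onto the finite $p$-group $\overline D\wr A_n$. Hence $H$ maps onto this group, which gives the first statement. If $g$ fixes the first level, then the image of $g|_1$ in $\overline{A_{n+1}}\oplus\overline D$ is
\[
\Big(\sum_{x\ne1}\overline\omega_{n,x}(f_g(x)),\ f_g(1)\Big),
\]
where $\overline\omega_{n,x}$ is the map induced by $\omega_{n,x}$. The second statement now follows from~(S1).
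\end{proof}

\subsection{The exceptional groups}
Write $S_n=\{x\in A_n\setminus\{1\}\mid\omega_{n,x}(D)\ne1\}$.

\begin{lemma}\label{lem:exceptional}
Let $G$ be exceptional. Then $S_n$ is closed under inversion for all large~$n$. If $G$ is constant, then $p=2$ and $G$ is not torsion. If every $A_n$ has order~$p$, then $G$ is not torsion.
\end{lemma}

\begin{proof}
Let $n$ be large. By (E1) we have $S_n\subseteq\{a_{n,1},\ldots,a_{n,r}\}$, and by (E2) each $a_{n,j}^{-1}$ lies in~$S_n$. Hence $S_n$ consists of the $a_{n,j}$ and is closed under inversion. Also $\omega_{n,x}(b)\ne1$ for all $x\in S_n$, and $a_{n,j}$ is the unique $x$ with $\omega_{n,x}(D_j)\ne1$.

Suppose that $G$ is constant. Then $t=a_{n,1}$ does not depend on~$n$. Applying (E2) to two consecutive values of $n$ gives $t=t^{-1}=\omega_{n,t}(b)$, so $p=2$. The element $tb$ acts on the first level with order~$2$, and $(tb)^2|_1=tb$. Hence it has infinite order.

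Suppose that every $A_n$ has order~$p$. By (E1) and (S2), distinct subgroups $D_j$ commute, so $b=d_1\cdots d_r$ with $d_j\in D_j$. For large $n$ there is exactly one $x$ with $\omega_{n,x}(d_1)\ne1$. Thus for $1\ne a\in A_n$ we have $(ad_1)^p|_1=a'd_1$ with $1\ne a'\in A_{n+1}$. By iteration, $ad_1$ has infinite order in~$G_n$. As $G_n$ is a projection of~$G$, the group $G$ is not torsion.
\end{proof}

\section{Prodense subgroups}

A subgroup $H\le G$ is \emph{prodense} if $HN=G$ for every non-trivial normal subgroup $N$ of~$G$. If the proper quotients of $G$ lie in $\MF$, then a maximal subgroup of infinite index contains no such~$N$, and is therefore prodense. We use the following result of Francoeur.

\begin{proposition}[{\cite[Sec.~3]{Francoeur}; see also \cite[Prop.~4.1]{FT}}]\label{pro:Francoeur}
Let $G$ be a weakly branch group whose proper quotients lie in~$\MF$, and let $H$ be a proper prodense subgroup of~$G$. Then $H_v\ne G_v$ for every vertex~$v$.
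\end{proposition}

For $H\le\Gamma_0$, let $H^{(n)}\le\Gamma_n$ be the projection of $H$ at the vertex $1\cdots1$ of level~$n$. The next two sections are devoted to the following classification.

\begin{theorem}\label{thm:list}
Let $H$ be a finitely generated $p$-dense subgroup of $\Gamma_0$. Then, for all large~$n$, the group $H^{(n)}$ is conjugate in $\Gamma_n$ to one of the following:
\begin{enumerate}
\item $\langle A_n,D_1\rangle$, where $D_1$ is $p$-dense in~$D$;
\item $\langle A_n,\ (b_na_{n,j})D_j(b_na_{n,j})^{-1}\mid 1\le j\le r\rangle$, where $\langle D_1,\ldots,D_r\rangle$ is $p$-dense in $D$ and \textup{(E1)} and \textup{(E2)} hold;
\item $\langle A_n,\ (ba_{n,1})^\ell D_1(ba_{n,1})^{-\ell}\rangle$, where $\ell\ge2$, the elements $b$ and $a_{n,1}$ are involutions, $D_1$ is $p$-dense in~$D$, and \textup{(E1)} and \textup{(E2)} hold with $r=1$.
\end{enumerate}
\end{theorem}

Subgroups of type (1) are the special subgroups of~\cite{GP}. For the \v{S}uni\'c groups, those of type (3), and of type (2) with $r=1$, correspond to the subgroups studied in~\cite{FG}.

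Assuming Theorem~\ref{thm:list}, we prove the first half of Theorem~\ref{thm:main}. Suppose that (i) and (ii) hold, and that $M$ is a maximal subgroup of infinite index in~$G$. Then $M$ is prodense, and so $p$-dense. By Lemma~\ref{lem:kernel} its preimage in $\Gamma_0$ is $p$-dense, and hence contains a finitely generated $p$-dense subgroup~$H$. By~(i), the subgroups $D_j$ in Theorem~\ref{thm:list} generate~$D$. By~(ii), types (2) and (3) do not occur. Therefore $H^{(n)}=\Gamma_n$ for some~$n$. So $M_v=G_v$ for some vertex~$v$, contrary to Proposition~\ref{pro:Francoeur}.

Corollary~\ref{cor:main}(a)--(c) now follows from Lemma~\ref{lem:exceptional}. The \v{S}uni\'c groups other than the infinite dihedral group are branch~\cite{Sunic,FG}. They are spinal groups with $D$ finite, $|A_n|=p$ and $|S_n|=1$. So (c) applies if $p$ is odd, and (b) applies if the group is torsion. The remaining case is the theorem of Francoeur and Garrido~\cite{FG}.

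\section{Obtaining \texorpdfstring{$A_n$}{An}}

Throughout this section and the next, $H$ is a finitely generated $p$-dense subgroup of~$\Gamma_0$. By Lemma~\ref{lem:dense}, every $H^{(n)}$ is $p$-dense. Let $Y_n$ be the set of right cosets of $H^{(n)}$ in~$\Gamma_n$.

For $y\in Y_n$ and $x\in A_n$, choose $g\in y$ with $1^g=x$, and put $y\otimes x=H^{(n+1)}g|_1\in Y_{n+1}$. This does not depend on the choice of~$g$. Write $\pi(y)=y\otimes1$. The product rule for sections gives
\begin{equation}\label{eq:rules}
(ya)\otimes(xa)=y\otimes x,\qquad \pi(yd)=\pi(y)d,\qquad (yd)\otimes x=(y\otimes x)\,\omega_{n,x}(d),
\end{equation}
for $a\in A_n$ and $d\in D$, with $x\ne1$ in the last formula. The stabiliser of $\pi(y)$ in $\Gamma_{n+1}$ is the projection at $1$ of the stabiliser of $y$ in~$\Gamma_n$.

\subsection{Frames}
Let $E$ be a finite non-empty subset of $Y_n$. Let $\M$ be a finite set of triples $(e,d,ed)$ with $d\in D$ and $e,ed\in E$; we call these \emph{moves}. A \emph{path} is a sequence of consecutive steps of two kinds. A step either follows a move forwards or backwards, with label $d$ or $d^{-1}$, or it passes from $e\in E$ to $ea\in E$, with label $a\in A_n$. The label of a path is the product of the labels of its steps.

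We call $(E,\M)$ a \emph{frame of level $n$} if any two points of $E$ are joined by a path, and every element of $\Gamma_n$ that fixes a point $e\in E$ is the label of a closed path at~$e$. It suffices to check the second condition at one point. A frame of level $0$ is obtained by writing finitely many generators of $H$ as words and taking the cosets of their prefixes.

\begin{lemma}\label{lem:frame}
If $(E,\M)$ is a frame of level $n$, then $\pi(E)$, with the moves $(\pi(e),d,\pi(ed))$ for $(e,d,ed)\in\M$, is a frame of level $n+1$.
\end{lemma}

\begin{proof}
Consider a path from $e$ to $e'$ whose label $g$ fixes the letter~$1$. Starting from $(e,1)$, apply the successive steps to both entries of a pair $(y,x)$, and observe the point $y\otimes x$. By~\eqref{eq:rules}, a step labelled by $A_n$ does not change this point. A move made while $x\ne1$ multiplies it by an element of $A_{n+1}$. A move made while $x=1$ is a move of the new frame. Hence $g|_1$ is the label of a path from $\pi(e)$ to $\pi(e')$.

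The stabiliser of $e$ is $p$-dense, and so is transitive on~$A_n$. Thus any two points of $E$ are joined by a path whose label fixes~$1$, and the first condition follows. The second follows from the description of the stabiliser of~$\pi(e)$.
\end{proof}

Among all frames of all levels, choose one with $|E|$ minimal, say of level~$n_0$. Repeated application of $\pi$ gives a frame of each level $n\ge n_0$, and by minimality $\pi$ is injective on each of them. We may therefore identify all these frames with a single pair $(E,\M)$, writing $\pi$ only where the level needs to be made clear.

A \emph{$D$-class} is a connected component of the graph with vertex set $E$ and edge set~$\M$. For $e\in E$, let $D_e\le D$ be the group of labels of closed paths at $e$ that consist of moves only. These notions do not depend on~$n$. An \emph{$A_n$-class} is a non-empty intersection of $E\subseteq Y_n$ with an orbit of~$A_n$.

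\begin{lemma}\label{lem:leaves}
Suppose that $|E|\ge2$, and let $n\ge n_0$. If $\{e\}$ is an $A_n$-class, then $e$ has non-trivial stabiliser in~$A_n$. If $\{e\}$ is a $D$-class, then $D_e\ne1$.
\end{lemma}

\begin{proof}
Suppose that the first statement fails. Then some move joins $e$ to another point $e_1$, say $e=e_1d_1$. Replace $e$ by $e_1$ as an endpoint of every move, multiplying the label on the left by $d_1$ if the move starts at~$e$, and on the right by $d_1^{-1}$ if it ends at~$e$. This makes $E\setminus\{e\}$ into a frame, contrary to minimality. If the second statement fails, we may simply delete $e$ and the moves at~$e$.
\end{proof}

\subsection{Cycles}
A \emph{cycle} of a finite directed graph is an $\F_p$-valued function on its edges for which inflow equals outflow at every vertex. The cycles are spanned by the closed walks. For a connected graph with $k$ edges and $m$ vertices, they form a space of dimension $k-m+1$.

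Let $\Theta_n$ be the connected graph whose vertices are the $A_n$-classes and whose edges are the moves. Let $Z_n\le\F_p^{\M}$ be its space of cycles.

We also need a covering graph $\widetilde\Theta_n$. Its vertices are the classes of $E\times A_n$ under the relation $(e,x)\sim(ea,xa)$, where $a\in A_n$ and $e,ea\in E$. For each move $\mu=(e,d,e')$ and each $x\in A_n$ it has an edge $(\mu,x)$ from the class of $(e,x)$ to that of $(e',x)$. We say that this edge lies on \emph{sheet}~$x$. Let $\widetilde Z_n$ be the space of cycles of $\widetilde\Theta_n$.

The graph $\widetilde\Theta_n$ is connected, because stabilisers of points are transitive on~$A_n$. Left multiplication in $A_n$ acts on it by automorphisms and permutes the sheets transitively. Let $U$ be an $A_n$-class whose points have stabilisers of order $s_U$ in~$A_n$. Then there are $|A_n|/s_U$ vertices above~$U$, and each contains exactly $s_U$ pairs $(e,x)$ for every $e\in U$.

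By~\eqref{eq:rules}, each vertex of $\widetilde\Theta_n$ determines a point $e\otimes x$ of $Y_{n+1}$, and the two ends of an edge off sheet $1$ determine points in the same $A_{n+1}$-orbit. From any vertex we can reach a vertex containing some pair $(e,1)$ without using sheet~$1$. Hence
\begin{equation}\label{eq:orbits}
\text{for $e\in E$ and $x\in A_n$, the $A_{n+1}$-orbit of $e\otimes x$ meets $\pi(E)$.}
\end{equation}

\begin{lemma}\label{lem:cycles}
For all large $n$, the space $Z_n=Z$ does not depend on~$n$, and the restriction of any $\tilde z\in\widetilde Z_n$ to any sheet lies in~$Z$. Moreover, at most one $A_n$-class $U$ has $s_U>1$.
\end{lemma}

\begin{proof}
Let $\tilde z\in\widetilde Z_n$. Add up the conservation laws at all vertices whose points lie in a given $A_{n+1}$-orbit. The edges off sheet $1$ cancel, and we find that $\tilde z(\cdot,1)\in Z_{n+1}$. By symmetry, $\tilde z(\cdot,x)\in Z_{n+1}$ for all~$x$.

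For $z\in Z_n$, define the \emph{constant lift} $\hat z$ by $\hat z(\mu,x)=z(\mu)$. Its net flow at a vertex above $U$ is $s_U$ times the net flow of $z$ at~$U$, so $\hat z\in\widetilde Z_n$. It follows that $Z_n\le Z_{n+1}$. Since $\M$ is finite, this chain stabilises at some space~$Z$.

For large $n$ we thus have $\widetilde Z_n\le Z^{A_n}$. Comparing dimensions gives
\[
|A_n||\M|-\sum_U\frac{|A_n|}{s_U}+1\le|A_n|\Big(|\M|-\sum_U1+1\Big),
\]
or equivalently
\begin{equation}\label{eq:count}
\sum_U\Big(1-\frac1{s_U}\Big)\le1-\frac1{|A_n|}.
\end{equation}
Each class with $s_U>1$ contributes at least $1/2$ to the sum, so there is at most one.
\end{proof}

Let $\Delta_n$ be the bipartite graph whose vertices are the $A_n$-classes and the $D$-classes, and in which each $e\in E$ is an edge joining the two classes that contain it. We refer to the two kinds of vertices as $A$-vertices and $D$-vertices.

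\begin{proposition}\label{pro:fixed}
For all large $n$, there is a point $u_n\in E$ fixed by $A_n$, every other point of $E$ has trivial stabiliser in~$A_n$, and $\Delta_n$ is a tree.
\end{proposition}

\begin{proof}
Let $n$ be large. By Lemma~\ref{lem:cycles} there is a subgroup $B\le A_{n+1}$ such that the stabiliser in $A_{n+1}$ of each point of $\pi(E)$ is trivial or conjugate to~$B$. We show that $B=A_{n+1}$.

Define linear maps $\gamma\colon\F_p^{\M}\to\overline D$ and $\beta\colon\F_p^{\M\times A_n}\to\overline{A_{n+1}}$ by
\[
\gamma(e,d,e')=\overline d,\qquad \beta(\tilde z)=\sum_{x\ne1}\overline\omega_{n,x}\big(\gamma(\tilde z(\cdot,x))\big).
\]
Consider a closed walk in $\widetilde\Theta_n$ that avoids sheet~$1$. By~\eqref{eq:rules}, the product of the elements $\omega_{n,x}(d)^{\pm1}$ along the walk fixes the point of $Y_{n+1}$ determined by its initial vertex. By~\eqref{eq:orbits}, this product lies in a conjugate of~$B$. Hence $\beta$ maps every cycle that vanishes on sheet $1$ into the image of~$B$.

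Now fix $x_0\in A_n\setminus\{1\}$ and $d\in D$. Apply Lemma~\ref{lem:dense} to the stabiliser of a point of~$E$. We obtain a closed path whose label $g$ fixes the first level, and for which $f_g$ takes the value $\overline d$ at $x_0$ and vanishes elsewhere. The lift of this path that starts on sheet $1$ is closed. It defines a cycle $\tilde z\in\widetilde Z_n$ with $\gamma(\tilde z(\cdot,x))=f_g(x)$ for all~$x$.

By Lemma~\ref{lem:cycles}, the restriction $z=\tilde z(\cdot,1)$ lies in $Z_n$, and $\gamma(z)=f_g(1)=0$. Therefore $\tilde z-\hat z$ is a cycle that vanishes on sheet~$1$, and $\beta(\tilde z-\hat z)$ is the image of $\omega_{n,x_0}(d)$. By~(S1) we get $B\Phi(A_{n+1})=A_{n+1}$, and so $B=A_{n+1}$. Together with Lemma~\ref{lem:cycles}, this proves the first two statements.

For large $n$ we now have equality in~\eqref{eq:count}, so $\widetilde Z_n=Z^{A_n}$. Thus any $z\in Z$, placed on sheet $1$ and extended by zero, is a cycle of $\widetilde\Theta_n$. The pairs $(e,1)$ lie in distinct vertices of $\widetilde\Theta_n$, so $z$ satisfies the conservation law at each individual point of~$E$. Hence $Z$ is the space of cycles of the graph $(E,\M)$. If there are $m_A$ $A$-vertices and $m_D$ $D$-vertices, then comparing dimensions gives $|\M|-m_A+1=|\M|-|E|+m_D$. So the connected graph $\Delta_n$ has $|E|+1$ vertices and $|E|$ edges, and is a tree.
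\end{proof}

\section{The shape of the frame}

We keep the notation of the previous section, and assume throughout that $n$ is large. If $E=\{e\}$, then the stabiliser of $e$ is $\langle A_n,D_e\rangle$, which is of type (1) in Theorem~\ref{thm:list}. So we assume that $|E|\ge2$.

We draw $\Delta_n$ as a rooted tree, with the root $\{u_n\}$ at the top. By Lemma~\ref{lem:leaves} and Proposition~\ref{pro:fixed}, the root is the only $A$-vertex that is a leaf. Since $\Delta_n$ is a tree, there is a unique function $h\colon E\to A_n$ with $h(u_n)=1$ that is constant on $D$-classes and satisfies $h(ea)=h(e)a$ on each $A_n$-class other than the root. We call $h(e)$ the \emph{colour} of~$e$. Distinct edges at an $A$-vertex have distinct colours.

Let $\widetilde\Delta_n$ be the graph with edge set $E\times A_n$, in which $(e,x)$ joins its class in $\widetilde\Theta_n$ to the pair $(v,x)$, where $v$ is the $D$-class of~$e$. Again we say that $(e,x)$ lies on sheet~$x$. For $c\in A_n$, the edges $(e,c^{-1}h(e))$ with $e\in E$ form a copy of~$\Delta_n$, which we call \emph{copy~$c$}. The graph $\widetilde\Delta_n$ is the tree obtained by gluing these copies together at their roots. Call the common root~$O$. In copy $c$, the edges on sheet $1$ are exactly those of colour~$c$.

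\begin{lemma}\label{lem:contract}
The tree $\Delta_{n+1}$ is obtained from $\widetilde\Delta_n$ by contracting all edges off sheet~$1$. Here $(e,1)$ becomes the edge $\pi(e)$, and for $x\ne1$ the edge $(e,x)$ is contracted to the $A_{n+1}$-class in the orbit of $e\otimes x$.
\end{lemma}

\begin{proof}
By \eqref{eq:rules} and \eqref{eq:orbits}, these rules define a morphism from the contracted tree to $\Delta_{n+1}$. It is bijective on edges, and hence surjective on vertices. As both graphs are trees, it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:spine}
There is $\ell\ge1$, independent of $n$, such that $\Delta_n$ consists of a path
\[
\{u_n\},\ v_1,\ w_1,\ v_2,\ w_2,\ \ldots,\ v_\ell,\ w_\ell,
\]
where the $v_i$ are $D$-vertices and the $w_i$ are $A$-vertices, together with pendant edges attached to some of the~$w_i$. Let $e^*$ be the edge joining $v_\ell$ to $w_\ell$. Then $u_{n+1}=\pi(e^*)$. If $\omega_{n,x}(D_e)\ne1$ for some $e\in E$ and $x\ne1$, then $e$ is a pendant edge at $w_\ell$ and $e=e^*x$.
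\end{lemma}

\begin{proof}
As $|E|\ge2$, there are $A$-vertices other than the root. Let $w$ be one that has no $A$-vertex below it, and let $e_w$ be the edge above~$w$. The edges below $w$ end in leaves, and their colours differ from $h(e_w)$. So in copy $h(e_w)$ everything below $e_w$ is contracted, producing an $A$-vertex of $\Delta_{n+1}$ that is a leaf. Hence $\pi(e_w)=u_{n+1}$.

This shows that $w$ is unique. So the $A$-vertices of $\Delta_n$ lie on a single descending path. Every edge below a $D$-vertex ends at an $A$-vertex, so $\Delta_n$ has the stated form, with $w=w_\ell$ and $e_w=e^*$. The number $\ell$ counts the $D$-classes with two elements, and so does not depend on~$n$.

Finally, by~\eqref{eq:rules} the group $\omega_{n,x}(D_e)$ fixes $e\otimes x$. If this group is non-trivial, then $e\otimes x=u_{n+1}$ by \eqref{eq:orbits} and Proposition~\ref{pro:fixed}. By Lemma~\ref{lem:contract}, the edge $(e,x)$ then lies below $e^*$ in copy $h(e^*)$. So $e$ is pendant at $w_\ell$ and $x=h(e^*)^{-1}h(e)$, as required.
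\end{proof}

Let $f_1,\ldots,f_r$ be the pendant edges, that is, the points of $E$ that form a $D$-class on their own. Put $D_j=D_{f_j}$. By Lemma~\ref{lem:spine} and (S2), we have $D_e=1$ for every other point~$e$. On the other hand $D_j\ne1$ by Lemma~\ref{lem:leaves}, so Lemma~\ref{lem:spine} and (S2) also give:
\begin{equation}\label{eq:often}
\text{each $f_j$ is attached to the last vertex $w_\ell$ of $\Delta_n$ for infinitely many $n$.}
\end{equation}

Since $\Delta_n$ is a tree, the stabiliser of $u_n$ in $\Gamma_n$ is generated by $A_n$ and the groups $g_jD_jg_j^{-1}$, where $g_j$ is the label of the direct path from $u_n$ to~$f_j$. This stabiliser is conjugate to $H^{(n)}$, and is $p$-dense. Hence $\langle D_1,\ldots,D_r\rangle$ is $p$-dense in~$D$.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
\emph{Case 1: $\ell=1$.} We have $v_1=\{u_n,e^*\}$. Let $b_n\in D$ be the label of a path of moves from $u_n$ to~$e^*$; it is unique because $D_{u_n}=1$. Write $f_j=e^*a_{n,j}$, so that the $a_{n,j}$ are distinct and non-trivial. Condition (E1) is the last statement of Lemma~\ref{lem:spine}.

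Since $u_{n+1}=\pi(e^*)$, the two points of $v_1$ exchange roles at the next level, and $b_{n+1}=b_n^{-1}$. By~\eqref{eq:rules}, and because $A_n$ fixes $u_n$,
\[
\pi(f_j)=e^*\otimes a_{n,j}^{-1}=(u_n\otimes a_{n,j}^{-1})\,\omega_{n,a_{n,j}^{-1}}(b_n)=\pi(u_n)\,\omega_{n,a_{n,j}^{-1}}(b_n).
\]
This is (E2). As $g_j=b_na_{n,j}$, the group $H^{(n)}$ is of type~(2).

\smallskip
\emph{Case 2: $\ell\ge2$.} Let $c_i$ be the colour of the class $v_i$, so that $c_i\ne c_{i+1}$. In $\Delta_{n+1}$ the class $v_i$ lies in the image of copy~$c_i$, and all the $v_i$ lie on one path. A path can enter at most two of the copies, since they meet only at~$O$. Hence the colours $c_1,\ldots,c_\ell$ alternate between two values.

The path of Lemma~\ref{lem:spine} in $\Delta_{n+1}$ therefore starts at $\{u_{n+1}\}$, climbs through $v_\ell,v_{\ell-2},\ldots$ to~$O$, and descends through $\ldots,v_{\ell-3},v_{\ell-1}$. Its last vertex is the image of $w_{\ell-1}$ in copy~$c_{\ell-1}$. The pendant edges there come from the pendant edges of colour $c_{\ell-1}$ at $w_{\ell-1}$ or~$w_\ell$. There are none of these at $w_{\ell-1}$, and there is at most one at~$w_\ell$. So the last vertex of $\Delta_{n+1}$ carries exactly one pendant edge. This edge has colour $c_{\ell-1}$, and is also attached to the last vertex of~$\Delta_n$. As this holds for all large~$n$, it is always the same edge, and \eqref{eq:often} gives $r=1$.

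Thus $\Delta_n$ is a path. Write its edges in order as $e_0,e_0',e_1,e_1',\ldots,e_\ell$, where $e_0=u_n$ and $e_\ell=f_1$, and
\[
e_{i-1}'=e_{i-1}d_i,\qquad e_i=e_{i-1}'t_i\qquad(1\le i\le\ell).
\]
Here $d_i\in D$ is the label of a path of moves, and $1\ne t_i\in A_n$. The colours $h(e_i)=t_1\cdots t_i$ alternate, so $t_{i+1}=t_i^{-1}$. Put $e_{-1}'=e_0$. As in Case~1, the rules~\eqref{eq:rules} give
\begin{equation}\label{eq:step}
\pi(e_i)=(e_{i-1}\otimes t_i^{-1})\,\omega_{n,t_i^{-1}}(d_i)=\pi(e_{i-2}')\,\omega_{n,t_i^{-1}}(d_i)\qquad(1\le i\le\ell).
\end{equation}
Since $\pi$ is injective on $E$, each $\omega_{n,t_i^{-1}}(d_i)$ is non-trivial.

By Lemma~\ref{lem:spine} we have $\omega_{n,x}(D_1)=1$ for $x\ne t_\ell$. As $D_1$ is $p$-dense, also $\omega_{n,x}(D)=1$ for $x\ne t_\ell$. Therefore $t_i^{-1}=t_\ell$ for all~$i$. So the $t_i$ all equal a single involution, which we denote by~$a_{n,1}$, and (E1) holds.

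The same is true at level $n+1$. Hence two distinct points of an $A_{n+1}$-class differ by $a_{n+1,1}$, and \eqref{eq:step} gives $\omega_{n,a_{n,1}}(d_i)=a_{n+1,1}$ for all~$i$. Up to order and inversion, the elements $d_i$ do not depend on~$n$. So (S2), applied to $d_i^2$ and $d_id_j^{-1}$, shows that the $d_i$ all equal a single involution~$b$. Thus (E2) holds and $g_1=(ba_{n,1})^\ell$. The group $H^{(n)}$ is of type~(3).
\end{proof}

\section{Maximal subgroups of infinite index}

We now prove the second half of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:proper}
Suppose that \textup{(i)} or \textup{(ii)} fails. Then $G_n$ has a proper $p$-dense subgroup for all large~$n$.
\end{lemma}

\begin{proof}
We first find, for all large $n$, proper $p$-dense subgroups $L_n<\Gamma_n$ such that the first-level sections of the elements of $L_n$ all lie in one conjugate of $L_{n+1}$. If (i) fails, take $L_n=\langle A_n,D_1\rangle$, where $D_1$ is a proper $p$-dense subgroup of~$D$.

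If $G$ is exceptional, take
\[
L_n=\langle A_n,\ b_nB_nb_n^{-1}\rangle,\qquad\text{where}\quad B_n=\langle a_{n,j}D_ja_{n,j}^{-1}\mid1\le j\le r\rangle.
\]
This subgroup is clearly $p$-dense. The $a_{n,j}$ are distinct and non-trivial, so the reduced form of a non-trivial element of $B_n$ begins and ends with letters from~$A_n$. Also $b_n\ne1$ by~(E2). Hence there is no cancellation in an alternating product of non-trivial elements of $A_n$ and $b_nB_nb_n^{-1}$. So every element of $L_n\setminus A_n$ has length at least~$3$, and $L_n\ne\Gamma_n$.

For $d\in D_j$, the section of $b_na_{n,j}da_{n,j}^{-1}b_n^{-1}$ at $x$ is $b_n|_x\;d|_{xa_{n,j}}\;(b_n|_x)^{-1}$. By (E1) it is trivial unless $x=1$ or $x=a_{n,j}^{-1}$. For $x=1$ it lies in $b_nA_{n+1}b_n^{-1}$. For $x=a_{n,j}^{-1}$ it equals $a_{n+1,j}da_{n+1,j}^{-1}$, by~(E2). As $b_{n+1}=b_n^{-1}$, all these sections lie in $b_nL_{n+1}b_n^{-1}$, as required.

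In both cases it follows by induction that every projection of $L_n$ at level $m$ lies in a conjugate of $L_{n+m}$, and so is proper. Suppose that $L_n$ maps onto~$G_n$. Then each of the finitely many generators of $\Gamma_n$ is the product of an element of $L_n$ and an element of the kernel of $\Gamma_n\to G_n$. By Lemma~\ref{lem:kernel}, the groups $L_n$ and $\Gamma_n$ then have the same projections at all deep levels, a contradiction. So the image of $L_n$ in $G_n$ is proper and $p$-dense.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $G$ is weakly branch, that its proper quotients are finite $p$-groups, and that (i) or (ii) fails. Choose $n$ and a proper $p$-dense subgroup $L<G_n$.

Let $v$ be a vertex of level~$n$, and let $K$ be the projection of $\rist_G(v)\cap\Phi(G)$ at~$v$. Since $\rist_G(v)$ is infinite and $\Phi(G)$ has finite index, $K$ is a non-trivial normal subgroup of~$G_n$. By spherical transitivity, $\Phi(G)$ contains the direct product $N$ of copies of $K$ at all vertices of level~$n$, and $N$ is normal in~$G$. Then $G/N$ is a finite $p$-group, and hence so is $G_n/K$. Thus $KL=G_n$.

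Let $L^*$ be the subgroup of all $g\in G$ whose sections at level $n$ lie in~$L$. From $KL=G_n$ we get $NL^*=G$, so $L^*$ is $p$-dense. It is proper, since its projection at $v$ lies in~$L$. As $G$ is finitely generated, $L^*$ is contained in a maximal subgroup~$M$. If $M$ had finite index, then it would contain a normal subgroup with quotient a finite $p$-group. But $M$ is $p$-dense, so this would force $M=G$. Hence $M$ has infinite index.
\end{proof}

\begin{proposition}\label{pro:example}
For $p$ odd, the group $G=\langle a,c_1,c_2\rangle$ defined by~\eqref{eq:example} is a just infinite branch group with a maximal subgroup of infinite index.
\end{proposition}

\begin{proof}
Identify the letters $1,\ldots,p$ with $a,\ldots,a^p$. Then $G$ is a spinal group with $A_n=\langle a\rangle$ and $D=\langle c_1\rangle\times\langle c_2\rangle\cong C_p^2$. The only non-trivial values of the defining homomorphisms on $c_1$ and $c_2$ are
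\[
\omega_{n,a}(c_1)=\omega_{n,a^{-1}}(c_2)=a^{(-1)^n}.
\]
Conditions (E1) and (E2) hold with $D_j=\langle c_j\rangle$, $a_{n,1}=a$, $a_{n,2}=a^{-1}$ and $b=c_1^{-1}c_2$. So $G$ is exceptional. It remains to verify the hypotheses of Theorem~\ref{thm:main}. Note that $G_n=G$ for all~$n$.

The commutators $[c_1,c_1^a]$ and $[c_2,c_2^{a^{-1}}]$ each have a single non-trivial first-level section, namely $[a,c_1^{-1}]$ and $[a,c_2^{-1}]$ respectively. These two elements generate $G'$ as a normal subgroup. Hence $G'$ contains $G'\times\cdots\times G'$, acting on the first-level subtrees. As $G/G'$ is finite, $G$ is branch.

The first-level sections of $[a,c_1]$ and $[a,c_2]$ include $a^{-1}$, $c_1^{-1}$ and $c_2$. So $G'$ projects onto $G$ at each first-level vertex, and therefore $G''$ contains $\gamma_3(G)\times\cdots\times\gamma_3(G)$. Since $G/\gamma_3(G)$ is a finite $p$-group, so is $G/G''$.

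Finally, a non-trivial normal subgroup contains some $\Rist_G(n)'$, and hence a copy of $G''$ at each vertex of level~$n$. The corresponding quotient of $G$ is therefore a finite $p$-group.
\end{proof}

\section{Groups generated by bounded automata}

An automorphism of a regular rooted tree is given by a \emph{bounded automaton} if it has finitely many distinct sections, and the number of vertices of level $n$ at which its section is non-trivial is bounded independently of~$n$. Let $G$ be generated by finitely many such automorphisms. Then every element of $G$ is of this kind. By a theorem of Bondarenko and Nekrashevych \cite[Thm.~3.9.12]{Nekrashevych}, there is a finite set $\mathcal N$ of automorphisms such that, for each $g\in G$, all sections of $g$ at sufficiently deep levels lie in~$\mathcal N$.

For $H\le G$, let $H^{[n]}$ be the set of those $g\in G$ that agree with some element of $H$ on each subtree rooted at level~$n$, where the element may depend on the subtree. These sets form an ascending chain of subgroups containing~$H$, and we denote their union by~$H^\sharp$. Thus $H^\sharp$ is the intersection of $G$ with the topological full group of~$H$; compare~\cite{Matui} for maximal subgroups of full groups arising in a similar way.

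\begin{lemma}\label{lem:finite}
Let $L\le G$ be finitely generated and spherically transitive. Then only finitely many subgroups $H$ satisfy $L\le H=H^\sharp$.
\end{lemma}

\begin{proof}
Fix a finite generating set of~$L$. There is a constant $C$ such that, in the Schreier graph of $L$ on any level, at most $C$ edges correspond to a non-trivial section of a generator. The Schreier graph is connected, so deleting these edges leaves at most $C+1$ components. If $v$ and $v'$ lie in the same component, then some $l\in L$ satisfies $v^l=v'$ and $l|_v=1$.

For $H\ge L$, let $\Sigma_n(H)$ be the set of triples $(U,U',s)$, where $U$ and $U'$ are components at level $n$ and $s\in\mathcal N$, such that $v^h\in U'$ and $h|_v=s$ for some $v\in U$ and $h\in H$. By the previous paragraph, for such a triple and for any $v\in U$ and $v'\in U'$, there is $h\in H$ with $v^h=v'$ and $h|_v=s$.

Suppose now that $H=H^\sharp$, and that all sections of $g\in G$ at level $n$ lie in~$\mathcal N$. It follows that $g\in H$ if and only if, for every $v$ of level~$n$, the triple determined by $v$, $v^g$ and $g|_v$ lies in $\Sigma_n(H)$. Given $k$ distinct subgroups as in the statement, choose finitely many elements that distinguish them, and choose $n$ so that all sections of these elements at level $n$ lie in~$\mathcal N$. Then the $k$ sets $\Sigma_n(H)$ are distinct. Hence $k\le2^{(C+1)^2|\mathcal N|}$.
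\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
A finitely generated group has only countably many subgroups of finite index. So let $M$ be a maximal subgroup of infinite index, which is then prodense. If $M^\sharp=G$, then $M^{[n]}=G$ for some~$n$, because $G$ is finitely generated. This gives $M_v=G_v$ for $v$ of level~$n$, contrary to Proposition~\ref{pro:Francoeur}. By maximality, $M=M^\sharp$.

Since $M$ is $p$-dense, it contains a finitely generated $p$-dense subgroup $L$ of~$G$. The group $G$ acts on each level as a finite $p$-group, so $L$ induces the same permutation group there. Hence $L$ is spherically transitive. There are only countably many choices for~$L$, and by Lemma~\ref{lem:finite} each of them lies in only finitely many such subgroups~$M$.
\end{proof}

\begin{remark}
The same proof works if $\mathcal N$ is replaced by sets of bounded size that depend on the level. It therefore applies to any spinal group as in Theorem~\ref{thm:main} for which $D$ is finite and the orders $|A_n|$ are bounded. By Lemma~\ref{lem:finite}, every maximal subgroup of infinite index in such a group has the form $L^\sharp$ for a finitely generated $p$-dense subgroup~$L$. The deep projections of $L$ are then the images of groups of type (2) or (3) in Theorem~\ref{thm:list}.
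\end{remark}

\begin{thebibliography}{99}

\bibitem{AKT} T.~Alexoudas, B.~Klopsch and A.~Thillaisundaram, Maximal subgroups of multi-edge spinal groups, \textit{Groups Geom. Dyn.} \textbf{10} (2016), 619--648.

\bibitem{BGS} L.~Bartholdi, R.\,I.~Grigorchuk and Z.~\v{S}uni\'c, Branch groups, in: \textit{Handbook of algebra} \textbf{3}, North-Holland, Amsterdam, 2003.

\bibitem{BS} L.~Bartholdi and Z.~\v{S}uni\'c, On the word and period growth of some groups of tree automorphisms, \textit{Comm. Algebra} \textbf{29} (2001), 4923--4964.

\bibitem{Bondarenko} I.\,V.~Bondarenko, Finite generation of iterated wreath products, \textit{Arch. Math. (Basel)} \textbf{95} (2010), 301--308.

\bibitem{Francoeur} D.~Francoeur, On maximal subgroups of infinite index in branch and weakly branch groups, \textit{J. Algebra} \textbf{560} (2020), 818--851.

\bibitem{FG} D.~Francoeur and A.~Garrido, Maximal subgroups of groups of intermediate growth, \textit{Adv. Math.} \textbf{340} (2018), 1067--1107.

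\bibitem{FT} D.~Francoeur and A.~Thillaisundaram, Maximal subgroups of non-torsion Grigorchuk-Gupta-Sidki groups, arXiv:2005.02346.

\bibitem{GP} M.\,E.~Garciarena and J.\,M.~Petschick, Maximal subgroups in torsion branch groups, arXiv:2410.06783.

\bibitem{Grigorchuk} R.\,I.~Grigorchuk, On Burnside's problem on periodic groups, \textit{Funktsional. Anal. i Prilozhen.} \textbf{14} (1980), 53--54.

\bibitem{NewHorizons} R.\,I.~Grigorchuk, Just infinite branch groups, in: \textit{New horizons in pro-$p$ groups}, Birkh\"auser, Boston, 2000.

\bibitem{Gupta} N.~Gupta and S.~Sidki, On the Burnside problem for periodic groups, \textit{Math. Z.} \textbf{182} (1983), 385--388.

\bibitem{KT} B.~Klopsch and A.~Thillaisundaram, Maximal subgroups and irreducible representations of generalised multi-edge spinal groups, \textit{Proc. Edinb. Math. Soc.} \textbf{61} (2018), 673--703.

\bibitem{MS} G.\,A.~Margulis and G.\,A.~Soifer, Maximal subgroups of infinite index in finitely generated linear groups, \textit{J. Algebra} \textbf{69} (1981), 1--23.

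\bibitem{Matui} H.~Matui, Maximal subgroups of topological full groups arising from factor maps and subgroupoids, arXiv:2609.33118.

\bibitem{Nekrashevych} V.~Nekrashevych, \textit{Self-similar groups}, Math. Surveys Monogr. \textbf{117}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Pervova1} E.\,L.~Pervova, Everywhere dense subgroups of a group of tree automorphisms, \textit{Tr. Mat. Inst. Steklova} \textbf{231} (2000), 356--367.

\bibitem{Pervova2} E.\,L.~Pervova, Maximal subgroups of some non locally finite $p$-groups, \textit{Internat. J. Algebra Comput.} \textbf{15} (2005), 1129--1150.

\bibitem{Petschick} J.\,M.~Petschick, Branch groups with many maximal subgroups, arXiv:2509.09280.

\bibitem{RT} K.~Rajeev and A.~Thillaisundaram, The Basilica group of the Grigorchuk-Erschler group, arXiv:2607.29449.

\bibitem{Stallings} J.\,R.~Stallings, Topology of finite graphs, \textit{Invent. Math.} \textbf{71} (1983), 551--565.

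\bibitem{Sunic} Z.~\v{S}uni\'c, Hausdorff dimension in a family of self-similar groups, \textit{Geom. Dedicata} \textbf{124} (2007), 213--236.

\end{thebibliography}

\end{document}
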